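\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Twisted jets and the defect of inversion of adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\wc}{\operatorname{wcodim}}
\newcommand{\str}{\operatorname{str}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine by how much precise inversion of adjunction fails for quotients
of complete intersections along a log canonical centre of cone type.
The correction is governed by half the codimension of the centre.
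The formula is Theorem \ref{thm-main}.
\end{abstract}

\maketitle

\section*{Introduction}

Yasuda \cite{Y1} showed that dimensions of jet schemes detect KLT and LC
pairs on $\QQ$-Gorenstein varieties. Ein, Musta\c{t}\u{a} and Yasuda
\cite{EMY} refined this to a formula for minimal log discrepancies. They
deduced \textit{precise inversion of adjunction} on a smooth variety $X$:
\begin{equation}\label{pia}
 \mld_o(X,S+\Delta)=\mld_o(S,\operatorname{Diff}_S\Delta).
\end{equation}
This was extended to local complete intersections in \cite{EM}.
Nakamura and Shibata \cite{NS1,NS3} proved it for finite quotients of complete
intersections when $S$ is KLT. Gongyo, Nakamura and Shibata \cite{GNS} derived
it for all DLT pairs from the lower semicontinuity of minimal log
discrepancies, of which proofs have been announced in \cite{Landi,Liu}.

When $S$ is only LC, (\ref{pia}) is false in every dimension at least five
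\cite{NS-counter}. We find the formula that replaces it for quotients of
complete intersections of the following kind. The divisor $S$ has a single LC
centre $Z$, of codimension $d$ in $S$. Before taking the quotient, its leading
transversal part along $Z$ is a cone over a quasi-smooth Calabi--Yau weighted
complete intersection. Then
\begin{equation}\label{intro}
 \mld_o(X,S+qY)=\min\Bigl\{\mld_o(S,qY),\ \frac d2+\mld_o(Z,\Delta_Z+qY)\Bigr\}.
\end{equation}
Here $Y$ is a closed subscheme and $\Delta_Z$ is the branch divisor. The
dimension is arbitrary, and $X$ may have any KLT singularities compatible with
this description. In particular the left side depends only on the divisor,
even when (\ref{pia}) fails. The term $d/2$ arises from a codimension in a
space of twisted jets which is both monotone and periodic, and so equals its
own mean value.

In Section \ref{sec-fano} we obtain the same term for cones over Fano
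manifolds which need not be complete intersections. There we use rational
curves and quantum cohomology in place of jets. That result is unconditional
for Fano manifolds of dimension at most four. In higher dimension we prove it
modulo $2$, and exactly if quantum multiplication by $c_1$ has a simple
eigenvalue.

These results fall short of a formula for all LC pairs. They also do not
prove the ascending chain condition for minimal log discrepancies, which is
the main open problem of the subject.

\section{Twisted jets}

We recall the results that we need on twisted arcs. We work over $\CC$.

\subsection{Weighted codimension}

Let $h$ be an automorphism of finite order $r$ of a smooth variety $M$. An
\textit{$h$-twisted arc} is a morphism
$\operatorname{Spec}\CC[[t^{1/r}]]\to M$ which carries
$t^{1/r}\mapsto e^{2\pi i/r}t^{1/r}$ to $h$. Near a fixed point there are
\'etale coordinates with $x_i\circ h=e^{2\pi i\theta_i}x_i$ and
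$0\le\theta_i<1$. A twisted arc is then given by series
$x_i(t)\in t^{\theta_i}\CC[[t]]$. The \textit{age} of $h$ at the point is
$\sum\theta_i$.

A \textit{cylinder} is a set of twisted arcs defined by a constructible
condition on a finite truncation. For an irreducible cylinder $C$ we put
\[
 \wc C:=\age+\operatorname{codim}C .
\]
Both terms are taken along the component of $M^h$ on which $C$ is centred.
For a general cylinder we take the minimum over its components. Thus
\begin{equation}\label{box}
 \wc\{\ord x_i\ge\alpha_i\text{ for all }i\}=\sum\alpha_i
 \qquad(\alpha_i\in\theta_i+\ZZ_{\ge0}).
\end{equation}
If $f\circ h=e^{2\pi i\theta}f$, then every finite order of $f$ along a
twisted arc lies in $\theta+\ZZ$. For a real number $s$ we write
$\lceil s\rceil_f$ for the least element of $\theta+\ZZ$ which is at least $s$.

\subsection{Minimal log discrepancies}

The next statement is the change of variables formula for twisted arcs
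\cite{DL,Y2}, read on the level of dimensions as in \cite{EMY}.

\begin{thm}\label{thm-arcs}
Let $H$ be a finite group, or the product of a finite group with $\Gm$, acting
with finite stabilizers on a smooth variety $M$. Let $(W,B)$ be a pair and
$p:[M/H]\to W$ a proper birational morphism with $K+E=p^*(K_W+B)$.
For a point $o\in W$, a proper closed subscheme $Y\subset W$ and $q\ge0$,
\[
 \mld_o(W,B+qY)=\inf_C\bigl(\wc C-\ord_CE-q\ord_CY\bigr).
\]
Here $C$ runs over the irreducible cylinders of $h$-twisted arcs of $M$
centred over $o$, for all $h\in H$ of finite order, and $\ord_C$ is the order
along the generic arc of $C$.
\end{thm}

We use the convention that $\mld=-\infty$ for pairs which are not LC.
We also need the KLT case of (\ref{pia}).

\begin{thm}[\cite{NS1,NS3}]\label{thm-NS}
Let a finite group $G$ act linearly on an affine space $A$, and let
$F_1,\dots,F_c$ be a regular sequence of semi-invariant polynomials vanishing
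at the origin. Put $X'=\{F_1=\dots=F_c=0\}$ and $X=X'/G$. Suppose that $G$
acts freely in codimension one on $A$ and on $X'$, and that $X$ is KLT at the
image $o$ of the origin. Let $D_j$ be the divisor on $A/G$ which pulls back to
$\operatorname{div}F_j$. Then, for every $\mathbb R$-ideal $\mathfrak b$ on
$A/G$ which is nonzero on $X$,
\[
 \mld_o(X,\mathfrak b|_X)=\mld_o(A/G,\ D_1+\dots+D_c,\ \mathfrak b).
\]
\end{thm}

\section{Main theorem}

Let $A=\CC^N\times\CC^k\times\CC$ with coordinates $(x,y,z)$ and $k\ge1$.
Give $x_i$ a positive integral weight $w_i$. Let $G\subset GL(A)$ be a finite
group which preserves the three factors and commutes with the weighted
$\Gm$-action on $\CC^N$. We work near the origin throughout.

Let $F_1,\dots,F_c$ be $G$-semi-invariant polynomials, and put
$f_j(x,y):=F_j(x,y,0)$. Let $d_j$ be positive integers such that every
monomial of $f_j$ has weight at least $d_j$ in $x$. Let $f_j^0(x)$ be the part
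of $f_j(x,0)$ of weight $d_j$. We put
\[
 X':=\{F_1=\dots=F_c=0\},\quad S':=X'\cap\{z=0\},\quad
 V:=\{f^0_1=\dots=f^0_c=0\}\subset\CC^N .
\]
We assume the following.
\begin{itemize}
 \item $\sum w_i=\sum d_j$ and $d:=N-c\ge2$.
 \item The $df_j^0$ are linearly independent at each point of
       $V\setminus\{0\}$.
 \item $G$ acts on $S'$ freely in codimension one.
 \item $X'$ is KLT.
\end{itemize}
A fixed locus of codimension at most one in $A$ or $X'$ would cut $S'$ in
codimension at most one. So $G$ also acts freely in codimension one on $A$
and on $X'$. Put $X=X'/G$ and $S=S'/G$, and let $o$ be the image of the
origin.

The weighted blow-up of $S'$ along $\{x=0\}$ is described as follows.
Substitute $x_i=u^{w_i}\xi_i$, and write
$f_j=u^{d_j}\tilde f_j(\xi,u,y)$. Let
\[
 T:=\{(\xi,u,y)\mid \xi\ne0,\ \tilde f_1=\dots=\tilde f_c=0\}.
\]
Since $\tilde f_j(\xi,0,0)=f^0_j(\xi)$, the variety $T$ is smooth over the
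$(u,y)$-space along $u=y=0$. Let $\Gm$ act with weight $1$ on $u$ and weight
$-w_i$ on $\xi_i$. Then
\[
 p:[T/(G\times\Gm)]\to S
\]
is proper and birational. Hence $S'$ is smooth outside $\{x=0\}$, and it is
normal because it is a complete intersection and $d\ge2$. The different on
$S$ is zero. From $\sum w_i=\sum d_j$ we get
\begin{equation}\label{crepant}
 K+\{u=0\}=p^*K_S .
\end{equation}
So $S$ is LC, and its only LC centre is $Z:=\CC^k/G$, of codimension $d$.
Let $\Delta_Z$ be the branch divisor of $\CC^k\to Z$, so that $K_Z+\Delta_Z$
pulls back to $K_{\CC^k}$.

Let $Y\subset X$ be a closed subscheme which does not contain $Z$, and let
$q\ge0$. We also write $Y$ for its restrictions to $S$ and to $Z$.

\begin{thm}\label{thm-main}
Suppose that $(X,S+qY)$ is LC at $o$. Then
\[
 \mld_o(X,S+qY)=\min\Bigl\{\mld_o(S,qY),\ \frac d2+\mld_o(Z,\Delta_Z+qY)\Bigr\}.
\]
\end{thm}

If the pair is not LC, then both sides of (\ref{pia}) are $-\infty$ by
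\cite{Kaw}, so no correction is needed.

\begin{proof}
Put $F_0:=z$, $d_0:=\max_{j\ge1}d_j$ and $b:=\mld_o(S,qY)$. Lift the ideal of
$Y$ to an ideal $\mathfrak a$ on $A/G$.

For $g\in G$, an integer $m\ge0$, and positive numbers $m_j$ with
$m_j=\lceil m_j\rceil_{F_j}$, let $C(g,m;m_0,\dots,m_c)$ be the set of
$g$-twisted arcs of $A$ centred at the origin such that
\[
 \ord\mathfrak a\ge m,\qquad \ord F_j\ge m_j\quad(0\le j\le c).
\]
By Theorems \ref{thm-NS} and \ref{thm-arcs},
\begin{equation}\label{eq-inf}
 \mld_o(X,S+qY)=\inf\Bigl(\wc C(g,m;m_0,\dots,m_c)-\sum_{j=0}^c m_j-qm\Bigr).
\end{equation}

Fix $g$ and $m$. For a real number $\lambda>0$ take
$m_j=\lceil\lambda d_j\rceil_{F_j}$, call the resulting cylinder $C_\lambda$,
and put
\[
 \psi(\lambda):=\wc C_\lambda-\sum_{j=0}^c m_j .
\]
By Lemma \ref{lem-krull} below, $\psi$ is non-increasing, and the infimum over
all $m_0,\dots,m_c$ in (\ref{eq-inf}) is obtained by letting
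$\lambda\to\infty$. The values of $\psi$ lie in $\frac1{|G|}\ZZ$, and they are
at least $qm$ because the pair is LC. So $\psi(\lambda)$ equals a constant
$\psi_{g,m}$ for all large $\lambda$, and
\begin{equation}\label{eq-stable}
 \mld_o(X,S+qY)=\inf_{g,m}\,(\psi_{g,m}-qm).
\end{equation}

From now on $\lambda$ is large, and in particular $\lambda\ge m$. After a
linear change preserving the weights, the $x_i$ are eigenfunctions of $g$.
On $C_\lambda$ we have $\ord z\ge\lambda d_0$. So the condition on $F_j$, for
$j\ge1$, is equivalent to $\ord f_j\ge\lambda d_j$. We divide $C_\lambda$
according to the value of
\[
 \nu:=\min_i\frac{\ord x_i}{w_i}.
\]

\textit{The part $\nu\ge\lambda$.}
Here the conditions on the $f_j$ hold automatically. Since $x$ and $z$ have
order at least $m$, the condition on $\mathfrak a$ depends only on $y$. Let
$e_{g,m}$ be the weighted codimension of the set of $g$-twisted arcs of $\CC^k$
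centred at the origin with $\ord\mathfrak a\ge m$. By (\ref{box}), this part of
$C_\lambda$ contributes to $\psi(\lambda)$ the value
\begin{equation}\label{eq-deep}
 \varphi(\lambda)+e_{g,m},\qquad
 \varphi(\lambda):=\sum_{i=1}^N\lceil\lambda w_i\rceil_{x_i}
                  -\sum_{j=1}^c\lceil\lambda d_j\rceil_{F_j}.
\end{equation}
Because $\sum w_i=\sum d_j$, we can write
\[
 \varphi(\lambda)=\sum_{i=1}^N\bigl(\lceil\lambda w_i\rceil_{x_i}-\lambda w_i\bigr)
   -\sum_{j=1}^c\bigl(\lceil\lambda d_j\rceil_{F_j}-\lambda d_j\bigr).
\]
Each term is a sawtooth function, invariant under $\lambda\mapsto\lambda+1$,
with mean $1/2$. So $\varphi$ is periodic and
\begin{equation}\label{eq-mean}
 \int_s^{s+1}\varphi(\lambda)\,d\lambda=\frac{N-c}2=\frac d2
 \qquad\text{for every }s.
\end{equation}

\textit{The parts $\nu<\lambda$.}
Only finitely many values of $\nu$ occur, and they are positive rational
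numbers. Fix one, and let $C_{\lambda,\nu}$ be the corresponding part.
We claim that
\begin{equation}\label{eq-shallow}
 \wc C_{\lambda,\nu}-\sum_{j=0}^cm_j\ \ge\ b+qm .
\end{equation}
Put $h:=(g,e^{2\pi i\nu})\in G\times\Gm$. Let $C^+$ be the set of $h$-twisted
arcs $(\xi,u,y,z)$ such that $\ord u=\nu$ and $(u^w\xi,y,z)\in C_{\lambda,\nu}$.
For each choice of $u(t)$, the substitution $x_i=u^{w_i}\xi_i$ identifies the
corresponding slice of $C^+$ with $C_{\lambda,\nu}$. It shifts the order of the
$i$-th coordinate by $\nu w_i$. Hence
\begin{equation}\label{eq-shift}
 \wc C^+=\wc C_{\lambda,\nu}-\nu\sum w_i+\nu .
\end{equation}
Along an arc of $C^+$ we have $\xi(0)\ne0$ and
\[
 \ord\tilde f_j\ \ge\ m_j-\nu d_j\ \ge\ \lambda-\nu\ >\ 0 .
\]
So the arc is centred at a point of $T$ with $u=y=0$. Near that point, choose
$d$ of the coordinates $\xi_i$, say $\xi'$, so that
\[
 \xi',\ u,\ y,\ \tilde f_1,\dots,\tilde f_c,\ z
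\]
are \'etale coordinates. They are eigenfunctions of $h$. Replacing the last
$c+1$ coordinates of the arc by zero gives a twisted arc on $T$. This changes
$\xi$ by terms of order at least $\lambda-\nu$. It therefore changes $x$ and
$z$ by terms of order at least $\lambda\ge m$, and does not affect the
condition $\ord\mathfrak a\ge m$.

Let $B$ be the set of $h$-twisted arcs on $T$ centred over $o$ with
$\ord u=\nu$ and $\ord\mathfrak a\ge m$. In the above coordinates, $C^+$ is the
product of $B$ with the set given by $\ord\tilde f_j\ge m_j-\nu d_j$ and
$\ord z\ge m_0$. By (\ref{box}),
\[
 \wc C^+=\wc B+\sum_{j=0}^cm_j-\nu\sum_{j=1}^cd_j .
\]
Comparing this with (\ref{eq-shift}), the left side of (\ref{eq-shallow})
equals $\wc B-\nu$. By (\ref{crepant}) and Theorem \ref{thm-arcs}, that is at
least $b+qm$. This proves the claim.

\textit{Conclusion.}
By (\ref{eq-deep}), $\psi_{g,m}\le\varphi(\lambda)+e_{g,m}$ for all large
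$\lambda$. Integrating over a period and using (\ref{eq-mean}), we obtain
\[
 \psi_{g,m}\le d/2+e_{g,m}.
\]
Suppose that $\psi_{g,m}-qm<b$. By (\ref{eq-shallow}), no part with
$\nu<\lambda$ computes $\psi(\lambda)$. So
$\psi_{g,m}=\varphi(\lambda)+e_{g,m}$ for all large $\lambda$, and integration
gives $\psi_{g,m}=d/2+e_{g,m}$. In either case
\[
 \min\{b,\ \psi_{g,m}-qm\}=\min\{b,\ d/2+e_{g,m}-qm\}.
\]
Take the infimum over $g$ and $m$. Theorem \ref{thm-arcs}, applied to the image
of $G$ in $GL(\CC^k)$, gives
\[
 \inf_{g,m}(e_{g,m}-qm)=\mld_o(Z,\Delta_Z+qY).
\]
The inequality $\mld_o(X,S+qY)\le b$ always holds \cite[17.2]{Kol}.
Together with (\ref{eq-stable}), this proves the theorem.
\end{proof}

\begin{lem}\label{lem-krull}
The number $\wc C(g,m;m_0,\dots,m_c)-\sum m_j$ does not increase when one of
the $m_j$ is replaced by $m_j+1$.
\end{lem}

\begin{proof}
Truncate at a high order. The twisted jets centred at the origin form an
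affine space, on which rescaling $t^{1/|G|}$ acts with positive weights. Our
cylinder is closed and invariant, so each of its components contains the zero
jet. Raising $m_j$ by one imposes one equation, which vanishes at the zero
jet. By Krull's theorem the codimension grows by at most one.
\end{proof}

\begin{cor}\label{cor-third}
In the above setting, precise inversion of adjunction holds whenever
$\dim Z\le\frac13\dim S$. For every odd prime $r$, it fails in an example with
$d=r-1$ and $\dim Z=d/2+1$, so the bound is sharp for these $d$.
\end{cor}

\begin{proof}
The hypothesis says that $k\le d/2$. The untwisted arcs on $T$ with
$\ord u\ge1$ and $\ord y_i\ge1$ for all $i$ show that $\mld_o(S,qY)\le k$. If
$(X,S+qY)$ is LC, then the minimal log discrepancy on $Z$ in
Theorem \ref{thm-main} is finite, hence non-negative. So the minimum is the
first term.

For the example, let $F_1=x_1^r+\dots+x_r^r+z$ with all weights $1$. Let
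$G=\mu_r$ act by $x_i\mapsto\zeta^ix_i$, $y\mapsto\zeta y$ and $z\mapsto z$.
Then $G\times\Gm$ acts freely on $T$ along $u=0$, so $\mld_o(S)=k$. Also
$\mld_o(Z,\Delta_Z)=k/r$. Therefore
\[
 \mld_o(X,S)=\min\Bigl\{k,\ \frac{r-1}2+\frac kr\Bigr\},
\]
which is less than $k$ exactly when $k\ge(r+1)/2$.
\end{proof}

For $r=3$ and $k=2$ this gives $5/3<2$ in dimension five. The idea of using
a free action on the base of a cone to violate (\ref{pia}) is due to
Nakamura and Shibata \cite{NS-counter}.

\section{Beyond complete intersections}\label{sec-fano}

Let $M$ be a Fano manifold of dimension $n$. We write $\star$ for the small
quantum product with all Novikov variables set to $1$.

\begin{thm}\label{thm-fano}
Let $\sigma$ be an automorphism of $M$ of finite order. Suppose that some
$\sigma$-invariant divisor $D\in|-K_M|$ contains no fixed point of $\sigma$.
\begin{enumerate}
 \item All fixed points of $\sigma$ have the same age $a$.
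 \item We have $a\equiv n/2 \pmod 2$. In particular $a=n/2$ if $n\le4$.
 \item If $c_1(M)\star$ has an eigenvalue of algebraic multiplicity one on
       $H^{\mathrm{ev}}(M,\CC)$, then $a=n/2$.
\end{enumerate}
\end{thm}

The hypothesis of (3) is weaker than Property $\mathcal O$ of \cite{GGI}. It
holds, for instance, for all rational homogeneous spaces \cite{CL}. We have
not been able to remove it.

\begin{proof}
Let $r$ be the order of $\sigma$, and put $G=\langle\sigma\rangle$. The fixed
locus $M^\sigma$ is finite, since it misses the ample divisor $D$.

(1) Let $p\ne p'$ be fixed points, of ages $a$ and $a'$. Tian and Zong
\cite{TZ} proved that two fixed points of a cyclic group acting on a smooth
projective rationally connected variety are joined by an equivariant rational
curve. So there is $f:\PP^1\to M$ with
\[
 f(e^{2\pi i/r}t)=\sigma f(t),\qquad f(0)=p,\qquad f(\infty)=p'.
\]
The divisor $f^*D$ is invariant and avoids $0$ and $\infty$. Its degree is
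therefore $rl$ for an integer $l$.

Split $f^*T_M$ into equivariant line bundles. Consider a summand of degree $s$
with eigenvalues $e^{2\pi i\theta}$ at $0$ and $e^{2\pi i\theta'}$ at $\infty$,
where $0<\theta,\theta'<1$. The invariant part of its Euler characteristic is
$s/r+\theta'-\theta$. So the space of equivariant maps has a component
$\mathcal H$ through $f$ with
\[
 \dim\mathcal H\ge l+a'-a .
\]

The invariant divisors of degree $rl$ on $\Gm$ form a variety of dimension
$l$. We claim that $f\mapsto f^*D$ has finite fibres on $\mathcal H$. Embed $M$
by a multiple $jD$, with first coordinate vanishing on $jD$. If $f^*D$ is given
by a fixed polynomial $P$, then $f=(P^j:P_1:\dots:P_s)$ for unique polynomials
$P_i$ of degree at most $jrl$. Suppose that a fibre has positive dimension.
Its closure in the projective space of tuples $(\alpha P^j,P_1,\dots,P_s)$,
with $\alpha\in\CC$, then meets the hyperplane $\alpha=0$. After common
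factors are cancelled, such a tuple is an equivariant morphism $\PP^1\to D$.
The image of $0$ is a fixed point on $D$, a contradiction.

Thus $\dim\mathcal H\le l$ and $a'\le a$. By symmetry, $a=a'$.

(2) Since $H^i(M,\mathcal O_M)=0$ for $i>0$, the holomorphic Lefschetz formula
gives
\[
 \sum_{p\in M^\sigma}\frac1{\det(1-d\sigma_p)}=1 .
\]
For $0<\theta<1$ we have
$1-e^{2\pi i\theta}=2\sin(\pi\theta)\,e^{\pi i(\theta-1/2)}$. By (1), every
determinant is a positive multiple of $e^{\pi i(a-n/2)}$. Hence
$a-n/2\in2\ZZ$. Since $0<a<n$, this forces $a=n/2$ when $n\le4$.

(3) The eigenspace of the simple eigenvalue is spanned by a $G$-invariant
idempotent $e$, and $e\star H^{\mathrm{ev}}(M)=\CC e$. Let
\[
 R=\bigoplus_{h\in G}R_h,\qquad R_h=H^{\mathrm{ev}}(M^h)^G,
\]
be the even quantum cohomology of the orbifold $[M/G]$ \cite{AGV}. It is a
commutative $G$-graded Frobenius algebra, and $R_1$ is the invariant part of
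the even quantum cohomology of $M$. Let $\mu$ be the grading operator, which
multiplies a class of age-shifted complex degree $i$ by $i-n/2$. It is
antisymmetric for the pairing $\langle\ ,\ \rangle$. By (1), it acts on
$R_\sigma$ as the scalar $a-n/2$.

By Lemma \ref{lem-trace} below, there is a nonzero $\gamma\in e\star R_\sigma$.
Choose $\gamma'\in e\star R_{\sigma^{-1}}$ with
$\langle\gamma',\gamma\rangle\ne0$. Then $\gamma\star\gamma'$ is a nonzero
element of $\CC e$, so $\gamma$ is invertible in $e\star R$. It follows that
\[
 e\star R=\CC[\gamma]/(\gamma^r-\kappa)\qquad\text{with }\kappa\ne0 .
\]
So $e\star R$ is spanned by orthogonal idempotents
$\varepsilon_1,\dots,\varepsilon_r$. The operator $U:=c_1\star$ acts on all of
them by the same scalar.

We show that $\langle\varepsilon_i,\mu\varepsilon_j\rangle=0$ for all $i,j$.
This is the vanishing at coalescing eigenvalues found in \cite{CDG}.
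For $i=j$ it follows from antisymmetry. For $i\ne j$, consider the big quantum
product as a formal deformation of $\star$, with Euler field $\mathcal E$.
Since $M$ is Fano, each of its Taylor coefficients is a finite sum over curve
classes. Flatness of the quantum connection \cite{Iri} gives
\[
 \partial_\alpha(\mathcal E\star)=\alpha\star+[\alpha\star,\mu]
\]
for every constant class $\alpha$. Differentiate
$[\mathcal E\star,\alpha\star]=0$ in the direction $\alpha$, and evaluate at
the origin. We get
\[
 \bigl[[\alpha\star,\mu],\alpha\star\bigr]+[U,\partial_\alpha(\alpha\star)]=0 .
\]
Take $\alpha=\varepsilon_j$, apply this operator to $\varepsilon_j$, and pair
with $\varepsilon_i$. The second term vanishes, because $U$ is self-adjoint and
has the same eigenvalue on both vectors. The first term is
$-\langle\varepsilon_i,\mu\varepsilon_j\rangle$, which is therefore zero.

Hence $0=\langle\gamma',\mu\gamma\rangle=(a-n/2)\langle\gamma',\gamma\rangle$,
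and $a=n/2$.
\end{proof}

\begin{lem}\label{lem-trace}
In the proof of {\rm(3)}, we have $e\star R_\sigma\ne0$.
\end{lem}

\begin{proof}
First, $e\star H^{\mathrm{odd}}(M)=0$. Otherwise Poincar\'e duality would give
two odd classes with product $e$, and such a product has square zero. Hence
the supertrace of $\sigma\circ(e\star)$ on $H^*(M)$ is $1$.

The lemma now follows from the trace axiom of equivariant cohomological field
theories \cite{JKK}, whose argument we recall. Let $\mathcal B$ be the smooth
proper one-dimensional stack of admissible $G$-covers of genus one curves with
one unramified marking. The connected covers form a single component
$\mathcal B^\circ$, because $SL_2(\ZZ)$ acts transitively on the surjections
$\ZZ^2\to G$. Take the virtual classes of genus one stable maps to $[M/G]$,
with $e$ inserted at the marking, and push them forward to $\mathcal B$. Let
$\rho$ be the coefficient of $[\mathcal B^\circ]$ in their sum.

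We may compute $\rho$ at any boundary point of $\mathcal B^\circ$. Such a point
comes from a cover of a rational curve with monodromies $h,h^{-1},1$, by gluing
the first two fibres through an element $h'$. Here $h$ and $h'$ generate $G$.
By the splitting property of virtual classes, $\rho$ is a positive multiple of
the genus zero invariant with insertions $e$ and the graph of $h'$ in
$M^h\times M^h$. This invariant is
\[
 \str\bigl(h'\circ(e\star)\mid H^*(M^h)\bigr).
\]
The choice $(h,h')=(1,\sigma)$ shows that $\rho\ne0$. The choice
$(h,h')=(\sigma,1)$ then shows that $e\star$ is nonzero on
$H^*(M^\sigma)=R_\sigma$.
\end{proof}

Let $n\ge2$, and let a finite group $G$ act on $M$ and linearly on $\CC^k$,
with $k\ge1$. Suppose that $G$ preserves a smooth divisor $D\in|-K_M|$ and acts
freely on it. Let $C(D)\subset C(M)$ be the affine cones with respect to
$-K_M$. Put
\[
 X=(C(M)\times\CC^k)/G,\qquad S=(C(D)\times\CC^k)/G,\qquad Z=\CC^k/G .
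\]
Then $Z$ is the LC centre of $S$, and its codimension is $d=n$.

\begin{cor}
Suppose that $n\le4$, or that $c_1(M)\star$ has a simple eigenvalue as in
Theorem \ref{thm-fano}. Then
\[
 \mld_o(X,S)=\min\Bigl\{\mld_o(S),\ \frac d2+\mld_o(Z,\Delta_Z)\Bigr\}.
\]
\end{cor}

\begin{proof}
Blow up the vertex of $C(M)$. The crepant boundary is the reduced normal
crossing divisor formed by the exceptional copy of $M$ and the strict transform
of $C(D)$. For $g\in G$, let $\age^+(g)$ be the weighted codimension of the
$g$-twisted arcs of $\CC^k$ centred at the origin. Then $\age^+(1)=k$ and
$\min_g\age^+(g)=\mld_o(Z,\Delta_Z)$.

Apply Theorem \ref{thm-arcs}. A coordinate defining a boundary component
contributes zero. The identity contributes $k$, both on $X$ and on $S$. An
element $g\ne1$ contributes nothing on $S$, since it has no fixed point on $D$.
So $\mld_o(S)=k$. On $X$, it contributes $\age_p(g)+\age^+(g)$ for each
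$p\in M^g$. This set is nonempty by the Lefschetz formula, and
$\age_p(g)=n/2$ by Theorem \ref{thm-fano}. Taking the minimum proves the
assertion.
\end{proof}

\end{document}
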